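\documentclass[aps,prd,preprint,amsmath,amssymb]{revtex4-1}
\begin{document}

\title{Secular Gravity Gradients from the Motion of the Earth in Non-Dynamical Chern-Simons Modified Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Satellite tests of non-dynamical Chern-Simons gravity have relied on the rotation of the Earth. We include its motion through the frame in which the Chern-Simons scalar is homogeneous, and derive the secular gravity gradient at the leading post-Newtonian order. The gradient is proportional to the distance that the Earth has travelled in that frame. If this is the frame of the cosmic microwave background, the signal is $700$ times the known one. It does not depend on the Earth's interior, and on a polar orbit it lies in a channel free of the Lense-Thirring drift and of the zonal torques. Under the assumptions of the earlier forecast, the reach in the mass scale $M_{CS}$ rises from $10^{-7}$ to $6\times10^{-5}$~eV for superconducting gradiometers, and to $6\times10^{-4}\sim6\times10^{-3}$~eV for optical ones. An annual term reaches $10^{-6}$~eV without knowledge of the preferred frame. The same effect and the reported accuracy of the LARES~2 experiment already give $M_{CS}\gtrsim9\times10^{-9}$~eV, about twenty times the double pulsar limit.
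\end{abstract}

\maketitle

\section{Introduction}

Chern-Simons (CS) gravity adds a parity-violating curvature term to General Relativity (GR) \cite{Jackiw,Review}. In the non-dynamical formulation its weak-field effects are controlled by one mass scale $M_{CS}$, or by the length $\ell=1/M_{CS}$. Smith {\it et al.} \cite{Smith} obtained $\ell\lesssim10^3$~km from the LAGEOS satellites. The frame-dragging measurement has since reached an accuracy of about $0.2\%$ with LARES~2 \cite{LARES2}, for which their formula gives $\ell\lesssim50$~km. Amplitude birefringence of gravitational waves gives a mass scale of order $10^{-11}$~eV \cite{Ng}. The strongest published limit that we know of comes from the double pulsar \cite{YS,AH}. It is $\ell\lesssim0.4$~km, or $M_{CS}\gtrsim5\times10^{-10}$~eV.

Orbiting gradiometers could do better \cite{QX15}. A gyroscopically stabilized frame and the orbital plane precess at different rates, so the Newtonian tidal field leaks into an off-diagonal component that grows with time. This is the Mashhoon-Theiss effect \cite{MT,XP,BM}. Qiang \cite{Qiang} computed its CS correction and forecast $M_{CS}\gtrsim10^{-7}$~eV for superconducting instruments and $10^{-6}\sim10^{-5}$~eV for optical ones; see also \cite{XWQ}. Like the satellite and pulsar limits, this forecast rests on a field of wavelength $2\pi\ell$ produced by the rotation of the source. The motion of the Earth relative to the cosmic microwave background (CMB) was explicitly set aside in \cite{Smith} and is absent from \cite{Qiang}.

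In this letter we show that this motion gives the dominant signal. The starting point is due to Alexander and Yunes \cite{AY}, who found that a moving mass acquires an effective spin at first order in the CS coupling. The resulting force belongs to the velocity-dependent class studied in \cite{BH,SB}. Satellite searches for other preferred-frame effects, including annual ones, were developed in \cite{DEF}, and secular gradients in other metric theories in \cite{QX16}. Here we separate the long-range field from the short waves to all orders in $\ell$, derive the secular gradient (\ref{eq:main}) and the null observable (\ref{eq:Q}), and obtain the new forecasts and the present limit (\ref{eq:bound}).

\section{Models and Settings}

We set $G=c=\hbar=1$ until the estimates. The action and the mass scale are
\begin{equation}
S_{tot}=\int d^4x\sqrt{-g}\left(\frac{R}{16\pi}+\frac{\alpha}{4}\,\theta\,{}^{\star}\!RR+\mathcal L_{matter}\right),
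\qquad M_{CS}=\frac1\ell=\frac{1}{8\pi\alpha\dot\theta},
\end{equation}
with the normalization of \cite{Smith,AH,Qiang}. The scalar is $\theta=\dot\theta\,t$ in a preferred frame. As in \cite{Smith,AH}, the CS term is treated at linear order in the curvature. The Pontryagin density is of second order and is not required to vanish. All inequalities and limits refer to $|\ell|$ and $|M_{CS}|$.

At the leading Post-Newtonian (PN) order only $g_{0i}$ differs from GR \cite{AY}. In the preferred frame and the harmonic gauge, $g_{0i}=-4A_i$, where
\begin{equation}
\vec A+\ell\,\nabla\times\vec A=\vec V,\qquad
\vec V=\int\frac{\vec j(\vec x',t)}{|\vec x-\vec x'|}\,d^3x' ,
\label{eq:field}
\end{equation}
and $\vec j$ is the mass current. This is eq.~(B2) of \cite{Smith}. It also holds for slowly moving sources, since retardation is of higher PN order.

For any current, eq.~(\ref{eq:field}) is solved by
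\begin{equation}
\vec A=D\vec V-D\vec W,\qquad D=1-\ell\,\nabla\times{}+\ell^2\nabla\nabla\cdot{},\qquad
\vec W=\int\vec j\;\frac{\cos(|\vec x-\vec x'|/\ell)}{|\vec x-\vec x'|}\,d^3x' .
\label{eq:sol}
\end{equation}
Indeed, $(1+\ell\nabla\times)D=1+\ell^2\nabla^2$, while $\nabla^2\vec V=-4\pi\vec j$ and $(\nabla^2+\ell^{-2})\vec W=-4\pi\vec j$. Hence $(1+\ell^2\nabla^2)(\vec V-\vec W)=\vec V$. The cosine kernel is the choice made in \cite{Smith}. Any other solution differs from (\ref{eq:sol}) by free waves of wavenumber $M_{CS}$.

We call $D\vec V$ the long-range field and $-D\vec W$ the short waves. Outside matter $\nabla\times\nabla\times\vec V=\nabla\nabla\cdot\vec V$, so the perturbation series $\sum_k(-\ell\nabla\times)^k\vec V$ ends at $k=2$ and equals $D\vec V$. If CS gravity is read as an effective theory below the scale $M_{CS}$, the long-range field is therefore the entire exterior field. The short waves appear only if the equations are trusted at that scale.

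We model the Earth as a sphere of radius $R$, mass $M$ and angular momentum $\vec J=J\hat z$, with any non-increasing density $\rho(r)$. Its velocity in the preferred frame is
\begin{equation}
\vec w(t)=\vec w_\odot+\vec v_\oplus(t),\qquad \vec X(t)\equiv\int_0^t\vec w\,dt',
\end{equation}
where $\vec v_\oplus$ is its orbital velocity. For a cosmological scalar the natural preferred frame is that of the CMB. Then $w_\odot=369.8$~km/s, toward right ascension $167.9^\circ$ and declination $\delta=-6.94^\circ$ \cite{Planck}.

From now on $\vec x=r\hat r$ is geocentric. Outside the Earth $\vec V=M\vec w/r+\vec J\times\vec x/(2r^3)$. Using $\nabla\times(\vec w/r)=\vec w\times\vec x/r^3$ and $\nabla\times(\vec J\times\vec x/r^3)=-\nabla(\vec J\cdot\vec x/r^3)$, we find
\begin{equation}
D\vec V-\vec V=\frac{\vec S\times\vec x}{2r^3}+\nabla\Lambda,\qquad
\vec S=-2\ell M\vec w,\qquad
\Lambda=\frac{(\ell\vec J/2-\ell^2M\vec w)\cdot\vec x}{r^3}.
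\label{eq:long}
\end{equation}
The vector $\vec S$ is the effective spin of \cite{AY}, and eq.~(\ref{eq:long}) shows that it has no corrections of higher order in $\ell$. For $\vec w=0$ only a gradient remains, which is why the earlier tests needed the short waves. With $M=5.972\times10^{24}$~kg and $J=5.86\times10^{33}$~kg\,m$^2$/s,
\begin{equation}
S/J=7.5\times10^{-4}\,(\ell/1\,{\rm m}).
\end{equation}

A test mass with geocentric velocity $\vec v$ has the CS Lagrangian $\delta L=-4(\vec w+\vec v)\cdot(\vec A-\vec V)$ per unit mass. A gyroscope has the CS precession $\delta\vec\Omega=2\nabla\times(\vec A-\vec V)$. Since $\vec S\parallel\vec w$, the long-range field gives
\begin{equation}
\delta L=-\frac{2\,\vec S\cdot(\vec x\times\vec v)}{r^3}-4\,\vec w\cdot\nabla\Lambda,\qquad
\delta\vec\Omega=\frac{3(\vec S\cdot\hat r)\hat r-\vec S}{r^3}.
\label{eq:L}
\end{equation}
We have dropped a total time derivative and a term of relative size $\ell\dot w/(wv)$, which is below $10^{-8}$ for $\ell<0.4$~km. The GR terms are Lorentz invariant and keep their usual geocentric form. Thus the motion replaces $\vec J$ by $\vec\Sigma=\vec J+\vec S$ and adds the quadrupole potential $-4\vec w\cdot\nabla\Lambda$.

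The short waves produced by the current $\rho\vec w$ follow from the mean value property of the Helmholtz equation:
\begin{equation}
\vec W=\vec w f,\qquad f=MF\,\frac{\cos(r/\ell)}{r},\qquad
MF=4\pi\ell\!\int\!\rho\, r\sin\frac r\ell\,dr=4\pi\ell^2\!\int\!\cos\frac r\ell\;d(r\rho).
\end{equation}
For non-increasing $\rho$, the total variation of $r\rho$ is at most $2\int\rho\,dr\le2R\rho_c$, where $\rho_c$ is the central density. The Earth has $\rho_c/\bar\rho\simeq2.4$, so
\begin{equation}
|F|\le6\,\frac{\rho_c}{\bar\rho}\,\frac{\ell^2}{R^2}<15\,\frac{\ell^2}{R^2}.
\label{eq:F}
\end{equation}
The short waves produced by the rotation are those of \cite{Smith,Qiang}. They are weaker by the ratio of the rotation speed to $w$, about $10^{-3}$.

\section{Reference orbit and local tetrad}

Consider a nearly circular orbit with radius $a$, angular frequency $\omega=\sqrt{M/a^3}$, inclination $I$ and unit normal $\hat h$. Let $\hat N$ point to the ascending node and let $\hat P=\hat h\times\hat N$. With $\Psi$ the angle from the node,
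\begin{equation}
\hat r=\cos\Psi\,\hat N+\sin\Psi\,\hat P,\qquad
\hat v=-\sin\Psi\,\hat N+\cos\Psi\,\hat P .
\end{equation}
The gradiometer rotates at the orbital rate about a Fermi-transported axis $\hat e$, initially close to $\hat h$. To first order in $\hat e-\hat h$, its Earth-pointing triad is
\begin{equation}
\vec E_{(1)}=\hat v-(\hat v\cdot\hat e)\hat e,\qquad
\vec E_{(2)}=\hat r-(\hat r\cdot\hat e)\hat e,\qquad
\vec E_{(3)}=-\hat e ,
\label{eq:triad}
\end{equation}
and the time leg of the tetrad is the 4-velocity. The PN corrections to the tetrad are bounded and do not contribute secular terms at this order.

If a perturbation of the Lagrangian has the orbital average $\mathcal R(\hat h)$, the mean torque is $\hat h\times\partial\mathcal R/\partial\hat h$. For the spin term $\mathcal R=-2\omega\,\vec\Sigma\cdot\hat h/a$, and the orbital angular momentum is $a^2\omega\hat h$. For the gyroscope we use $\langle\hat r^i\hat r^j\rangle=(\delta^{ij}-\hat h^i\hat h^j)/2$ and add the geodetic rate $\omega_g=3M\omega/(2a)$ \cite{Schiff}. This gives
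\begin{equation}
\frac{d\hat h}{dt}=\frac{2}{a^3}\,\vec\Sigma\times\hat h,\qquad
\frac{d\hat e}{dt}=\left[\omega_g\hat h+\frac{\vec\Sigma-3(\vec\Sigma\cdot\hat h)\hat h}{2a^3}\right]\times\hat e .
\label{eq:prec}
\end{equation}
Averaging is justified because $\vec S$ varies only on the scale of a year. We write $\hat e-\hat h=\eta_c\hat N+\eta_s\hat P$ and subtract the two equations. Since $\hat N\times\hat h=-\hat P$, $\hat P\times\hat h=\hat N$ and $\vec J\cdot\hat N=0$, we obtain, dropping terms of order $\Sigma\eta/a^3$,
\begin{eqnarray}
\dot\eta_c&=&-\frac{3\,\vec J\cdot\hat P}{2a^3}+3\ell\omega^2\,\vec w\cdot\hat P-\omega_g\eta_s,\label{eq:etac}\\
\dot\eta_s&=&-3\ell\omega^2\,\vec w\cdot\hat N+\omega_g\eta_c .\label{eq:etas}
\end{eqnarray}

Two CS contributions have been left out of these equations. The first is the quadrupole in eq.~(\ref{eq:L}). Its part linear in $\ell$ has the average $\mathcal R=\ell[\vec J\cdot\vec w-3(\vec J\cdot\hat h)(\vec w\cdot\hat h)]/a^3$, and hence the torque
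\begin{equation}
-\frac{3\ell}{a^3}\,\hat h\times\left[(\vec w\cdot\hat h)\vec J+(\vec J\cdot\hat h)\vec w\right].
\label{eq:quad}
\end{equation}
Relative to the scale $4\ell Mwv/a^2$ of the torque from $\vec S$, this is at most $3J/(4Mav)$, or $1.4\%$ at an altitude of $500$~km. On a polar orbit it points along $\hat N$ and does not enter eq.~(\ref{eq:etas}). The part quadratic in $\ell$ has relative size $\ell w/(av)\sim10^{-5}(\ell/1\,{\rm m})$.

The second contribution comes from the short waves, if they are kept. For $\ell\ll r$ we have $\ell^2f''\simeq-f$, and their Lagrangian is
\begin{equation}
4(\vec w+\vec v)\cdot D(\vec wf)=4f\left[w^2-(\vec w\cdot\hat r)^2\right]
+\frac{w^2M|F|}{r}\,\mathcal O\!\left(\frac vw,\frac\ell r\right).
\label{eq:Lsw}
\end{equation}
The torque is the derivative of this expression under a rigid rotation of $\vec x$ and $\vec v$. A rotation leaves the rapid phase $r/\ell$ unchanged, so to leading order the torque is at most $4w^2M|F|/a$. By eq.~(\ref{eq:F}), its ratio to $4\ell Mwv/a^2$ is below
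\begin{equation}
15\,\frac wv\,\frac{a\ell}{R^2}\simeq1.2\times10^{-4}\,(\ell/1\,{\rm m})
\end{equation}
at $500$~km.

The short-wave precession of the gyroscope is of order $wM|F|/(\ell r)$ times $\cos(r/\ell)$ or $\sin(r/\ell)$. On an exactly circular orbit it can be as large as the long-range term. On an orbit of eccentricity $\varepsilon$, however, the phase $r/\ell$ is stationary only at perigee and apogee. The stationary phase formula then reduces the average by a factor $\mathcal O(\sqrt{\ell/a\varepsilon})$, as noted for the double pulsar in \cite{AH}. The factor is $2\times10^{-3}$ for $\ell=4$~mm and a radial excursion of only $1$~km. It suppresses the signal of \cite{Qiang} in the same way, whereas the rates (\ref{eq:prec}) change only by $\mathcal O(\varepsilon^2)$. We assume $\ell\ll a\varepsilon\ll a$ for the gradiometer, so the short waves can be neglected.

\section{Secular gradient observables}

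The secular tidal terms come from the Newtonian tensor $K_{ij}=\omega^2(\delta_{ij}-3\hat r_i\hat r_j)$ seen in the drifting triad (\ref{eq:triad}). The PN curvature itself adds only bounded terms. The frame rotates about $\vec E_{(3)}$, so inertial forces do not contribute to the $(2)(3)$ component. Therefore
\begin{equation}
K_{(2)(3)}=3\omega^2\,\hat r\cdot\hat e=3\omega^2\left(\eta_c\cos\Psi+\eta_s\sin\Psi\right).
\label{eq:K}
\end{equation}
We integrate eqs.~(\ref{eq:etac}) and (\ref{eq:etas}) from $\eta_c=\eta_s=0$, for times with $\omega_gt\ll1$. The GR part is
\begin{equation}
K^{GR}_{(2)(3)}=-\frac{9\omega^2}{2a^3}\,(\vec J\cdot\hat v)\,t .
\label{eq:GR}
\end{equation}
On a polar orbit this equals $-9JM\Psi\cos\Psi/(2a^6\omega)$, the secular term found in \cite{XP,Qiang}. The CS part is $9\ell\omega^4(\vec X\cdot\hat P\cos\Psi-\vec X\cdot\hat N\sin\Psi)$. Restoring $c$ and $\hbar$,
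\begin{equation}
\boxed{\;K^{CS}_{(2)(3)}=\frac{9\,\ell\,\omega^4}{c^2}\;\vec X(t)\cdot\hat v(t),\qquad \ell=\frac{\hbar c}{M_{CS}}\;}
\label{eq:main}
\end{equation}
with $M_{CS}$ an energy. Around a spherical Earth this holds for every inclination, up to the corrections bounded in Sec.~III. It contains only the orbital frequency and the displacement of the Earth. The signal of \cite{Qiang} carries the factor $\cos(a/\ell)\sin(R/\ell)$, which vanishes at closely spaced values of $\ell$. Equation (\ref{eq:main}) is simply linear in $\ell$.

Now take a polar orbit, so that $\hat P=\hat z$. The GR term (\ref{eq:GR}) and the CS term of \cite{Qiang} are both proportional to $t\cos\Psi$. They can be separated only if $J$ is known independently. The equatorial part of $\vec X$ appears instead in the $\sin\Psi$ quadrature.

Both $\eta_c$ and $\eta_s$ are measured through eq.~(\ref{eq:K}), so the small geodetic mixing can be removed from the data. By eq.~(\ref{eq:etas}),
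\begin{equation}
Q(t)\equiv\eta_s(t)-\omega_g\int_0^t\eta_c\,dt'=Q(0)-\frac{3\ell\omega^2}{c^2}\,\vec X(t)\cdot\hat N .
\label{eq:Q}
\end{equation}
This is a null observable. To see why, note that $\eta_s=e_z-h_z$ on a polar orbit. The terms $\vec J\times\hat h$ and $\vec J\times\hat e$ in eq.~(\ref{eq:prec}) have no $z$ component, so $J$ does not drive $Q$. An axisymmetric Newtonian potential exerts no torque about $\hat z$, so the zonal harmonics do not drive $Q$ either. If the orbit is not exactly polar, they turn the node. That drift appears in $\eta_c$, and its effect on $\eta_s$ is subtracted in (\ref{eq:Q}). Oblateness otherwise changes $\omega_g$ and the coefficient in (\ref{eq:K}) by known fractions of order $10^{-3}$.

The CMB dipole lies only $7^\circ$ from the equator. Pointing $\hat N$ toward its right ascension places $99\%$ of the signal in $Q$.

\section{Conclusions}

We first estimate the reach of a gradiometer. With two axes along $\hat p,\hat q=(\vec E_{(2)}\mp\vec E_{(3)})/\sqrt2$, half the difference of their outputs is $K_{(2)(3)}$ \cite{MPW}. We adopt the parameters of \cite{Qiang}: an altitude of $500$~km, a duration $T=1$~yr, and white noise $\sqrt{S_n}=10^{-2}$~mE$/\sqrt{\rm Hz}$, where $1\,{\rm mE}=10^{-12}\,{\rm s}^{-2}$. Then $\omega^2=1.229\times10^{-6}\,{\rm s}^{-2}$ and $w_\odot T=1.167\times10^{13}$~m. The amplitude of the $\sin\Psi$ signal after one year is
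\begin{equation}
s^{CS}=\frac{9\ell\omega^4w_\odot T\cos\delta}{c^2}=1.75\times10^{-3}\,(\ell/1\,{\rm m})\ {\rm mE}.
\end{equation}
The envelope of the signal in \cite{Qiang} is $4.3\,(4\ell/a)$~mE, or $2.5\times10^{-6}\,(\ell/1\,{\rm m})$~mE. The ratio is $700$ for every $\ell$.

We fit $(s_0+s\,t/T)\sin\Psi$ to the output. The free constant $s_0$ absorbs the initial misalignment and the bounded PN terms. For a one-sided spectrum, the Fisher information on $s$ is
\begin{equation}
\frac{2}{S_n}\int_0^T\left(\frac tT-\frac12\right)^2\sin^2\Psi\,dt=\frac{T}{12S_n},
\end{equation}
so $\sigma_s=6.2\times10^{-6}$~mE. For the signal of \cite{Qiang} this corresponds to $8\times10^{-8}$~eV, in agreement with the forecast made there. For the new signal it corresponds to $\ell=3.5$~mm. A null result would give, at one standard deviation,
\begin{equation}
M_{CS}\gtrsim6\times10^{-5}\ {\rm eV}.
\end{equation}
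With the further gain of one to two orders of magnitude assumed in \cite{Qiang} for optical gradiometers, this becomes
\begin{equation}
M_{CS}\gtrsim6\times10^{-4}\sim6\times10^{-3}\ {\rm eV}.
\end{equation}

The test does not require the preferred frame to be known. For any constant nonrelativistic $\vec w_\odot$, the displacement $\vec X$ contains the Earth's orbit around the Sun. For the same $\hat N$ this gives an annual term of amplitude
\begin{equation}
9\ell\omega^4\,(1\,{\rm AU})/c^2=2.3\times10^{-5}\,(\ell/1\,{\rm m})\ {\rm mE}.
\end{equation}
Fitting a free constant and a free slope removes at most the fraction $6/\pi^2$ of the squared norm of a one-year sinusoid. The error on its amplitude is therefore at most $[2S_n/T(1-6/\pi^2)]^{1/2}=4\times10^{-6}$~mE. The superconducting instrument then reaches $M_{CS}\simeq10^{-6}$~eV, which is still ten times the earlier forecast.

These forecasts include instrument noise only, as does that of \cite{Qiang}. They require the gyroscopic axis to be stable to about $2\times10^{-12}$~rad over a year, far beyond Gravity Probe~B \cite{GPB}. Lunisolar and tidal torques must also be removed. A counter-orbiting pair \cite{VPE} would do this at first order, because a potential tilts the two planes in opposite senses while $\vec S$ tilts them in the same sense.

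Finally, the same field can be constrained with existing data. Put $\vec\sigma=2\vec\Sigma/a^3$, and let its equatorial part have magnitude $\sigma_\perp$ and right ascension $\beta$. In terms of the inclination and the longitude of the node $\Omega$, the first of eqs.~(\ref{eq:prec}) reads
\begin{equation}
\dot I=\sigma_\perp\cos(\Omega-\beta),\qquad
\dot\Omega=\sigma_z-\sigma_\perp\cot I\,\sin(\Omega-\beta).
\end{equation}
The nodes of LAGEOS and LARES~2 circulate because of the Earth's oblateness. The terms in $\sigma_\perp$ thus produce oscillations at the nodal period, both directly and through the change in $I$. This is also the period of the $K_1$ tidal perturbation. We assume that such terms are removed from the trend, as in \cite{LARES19}, together with the annual terms. The quadrupole in eq.~(\ref{eq:L}), averaged over the node, acts as a shift of $J_2$ and cancels from the combination of nodes used in the experiment.

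The measured ratio $\mu$ of the nodal drift to its GR value is then the same for every satellite:
\begin{equation}
\mu-1=\frac{S_z}{J}=-\frac{2\ell Mw_\odot\sin\delta}{J}=9.1\times10^{-5}\,(\ell/1\,{\rm m}).
\label{eq:mu}
\end{equation}

The short waves cannot hide this shift. Averaged over the node, $(\vec w\cdot\hat r)^2$ in eq.~(\ref{eq:Lsw}) has the anisotropic part $\frac23w^2P_2(\sin\delta)P_2(\hat r_z)$. Gauss's equation for the node then gives
\begin{equation}
\delta\dot\Omega=-\frac{8fw^2}{av}\,P_2(\sin\delta)\cos I\sin^2\Psi,\qquad
|\langle\delta\dot\Omega\rangle|\le\frac{2w^2M|F\cos I|}{a^2v},
\end{equation}
since $|P_2(\sin\delta)|<1/2$. For $a=12270$~km and $|\cos I|=0.34$, eq.~(\ref{eq:F}) bounds this by about $4\times10^{-4}(\ell/1\,{\rm m})$ times the shift (\ref{eq:mu}). That is less than one fifth throughout the range $\ell<0.4$~km left open by the double pulsar.

Ciufolini {\it et al.} \cite{LARES2} report agreement with GR at a relative uncertainty of about $0.2\%$. Taking $|\mu-1|\lesssim2\times10^{-3}$ and the CMB frame, we obtain
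\begin{equation}
\ell\lesssim22\ {\rm m},\qquad M_{CS}\gtrsim9\times10^{-9}\ {\rm eV}.
\label{eq:bound}
\end{equation}
This is about $2000$ times stronger than the limit that the rotational signal gives for the same measurement, and about twenty times stronger than the double pulsar limit. The latter scales as the $2/11$ power of the timing error \cite{AH}, so matching (\ref{eq:bound}) would need an error about $10^7$ times smaller.

We have not reanalysed the ranging data. The limit on $\ell$ is proportional to the adopted uncertainty, and the error budgets of such experiments have been debated \cite{Iorio}. Our estimates of the short waves use a spherical Earth, as in the earlier work. They are not needed in the effective theory, where eq.~(\ref{eq:long}) is the complete exterior correction at this PN order.

\begin{thebibliography}{99}
\bibitem{Jackiw} R. Jackiw and S.-Y. Pi, Phys. Rev. D {\bf 68}, 104012 (2003).
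\bibitem{Review} S. Alexander and N. Yunes, Phys. Rep. {\bf 480}, 1 (2009).
\bibitem{Smith} T. L. Smith, A. L. Erickcek, R. R. Caldwell and M. Kamionkowski, Phys. Rev. D {\bf 77}, 024015 (2008), arXiv:0708.0001.
\bibitem{LARES2} I. Ciufolini {\it et al.}, Nature {\bf 655}, 332 (2026).
\bibitem{Ng} T. C. K. Ng, M. Isi, K. W. K. Wong and W. M. Farr, arXiv:2305.05844.
\bibitem{YS} N. Yunes and D. N. Spergel, Phys. Rev. D {\bf 80}, 042004 (2009).
\bibitem{AH} Y. Ali-Ha\"{\i}moud, Phys. Rev. D {\bf 83}, 124050 (2011), arXiv:1105.0009.
\bibitem{QX15} L.-E Qiang and P. Xu, arXiv:1502.04632.
\bibitem{MT} B. Mashhoon and D. S. Theiss, Phys. Rev. Lett. {\bf 49}, 1542 (1982).
\bibitem{XP} P. Xu and H. J. Paik, Phys. Rev. D {\bf 93}, 044057 (2016), arXiv:1512.04676.
\bibitem{BM} D. Bini and B. Mashhoon, arXiv:1607.05473.
\bibitem{Qiang} L.-E Qiang, arXiv:1606.08183.
\bibitem{XWQ} P. Xu, Z. Wang and L.-E Qiang, arXiv:1901.01253.
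\bibitem{AY} S. Alexander and N. Yunes, Phys. Rev. Lett. {\bf 99}, 241101 (2007), arXiv:hep-th/0703265, eqs.~(9) and (14), where $\dot f=2\ell$; Phys. Rev. D {\bf 75}, 124022 (2007).
\bibitem{BH} Q. G. Bailey and D. Havert, Phys. Rev. D {\bf 96}, 064035 (2017), arXiv:1706.10157.
\bibitem{SB} L. Shao and Q. G. Bailey, arXiv:1810.06332.
\bibitem{DEF} T. Damour and G. Esposito-Far\`ese, Phys. Rev. D {\bf 49}, 1693 (1994), arXiv:gr-qc/9311034.
\bibitem{QX16} L.-E Qiang and P. Xu, Int. J. Mod. Phys. D {\bf 25}, 1650070 (2016).
\bibitem{Planck} Planck Collaboration, Astron. Astrophys. {\bf 641}, A1 (2020).
\bibitem{Schiff} L. I. Schiff, Phys. Rev. Lett. {\bf 4}, 215 (1960).
\bibitem{MPW} B. Mashhoon, H. J. Paik and C. M. Will, Phys. Rev. D {\bf 39}, 2825 (1989).
\bibitem{GPB} C. W. F. Everitt {\it et al.}, Phys. Rev. Lett. {\bf 106}, 221101 (2011).
\bibitem{VPE} R. A. Van Patten and C. W. F. Everitt, Phys. Rev. Lett. {\bf 36}, 629 (1976).
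\bibitem{LARES19} I. Ciufolini {\it et al.}, Eur. Phys. J. C {\bf 79}, 872 (2019), arXiv:1910.09908.
\bibitem{Iorio} L. Iorio, Universe {\bf 9}, 211 (2023).
\end{thebibliography}

\end{document}
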